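\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\def\C{{\mathbf C}}
\def\R{{\mathbf R}}
\def\Z{{\mathbf Z}}
\def\Q{{\mathbf Q}}
\def\A{{\mathbf A}}
\def\cO{{\mathcal O}}
\def\cL{{\mathcal L}}
\def\cB{{\mathcal B}}
\def\cT{{\mathcal T}}
\def\fin{{\mathrm{fin}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mm}[4]{\left(\begin{smallmatrix} #1 & #2\\ #3 & #4\end{smallmatrix}\right)}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Std}{Std}

\begin{document}
\title{Cubic rings, Iwahori vectors, and the standard $L$-function on $G_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We give a short proof of Pollack's Dirichlet series for the standard $L$-function of a modular form on $G_2$, which is a sum of Fourier coefficients over the orders in a cubic algebra. The proof uses Bernstein's relation in the Iwahori--Hecke algebra and M\"obius inversion on the set of orders. It works at every finite place, so it also supplies the Euler factors at $2$, at $3$, and at the primes that ramify in the cubic algebra.\end{abstract}
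\maketitle

\section{Introduction} The $L$-function of a Hecke eigenform on $\GL_2$ is the Dirichlet series formed from its Fourier coefficients. On a larger group, the Fourier coefficients usually carry more information than the Hecke eigenvalues, and one must find out which sums of them are Euler products. For modular forms on the split group $G_2$, the Fourier coefficients were defined by Gan--Gross--Savin \cite{GGS} and are indexed by cubic rings. Pollack \cite[Theorem 3.5]{Pol} showed that a suitable sum over the orders in a totally real \'etale cubic algebra $E$ yields the degree $7$ standard $L$-function, with the factors at $2$, $3$ and the primes ramified in $E$ removed. The aim of this paper is to give a simpler proof of that theorem. The archimedean results of \cite{Pol} are independent of it, and we do not treat them.

Pollack's theorem is essentially equivalent to the unramified computation for the Rankin--Selberg integrals of Gurevich--Segal \cite{GS} and Segal \cite{Seg}. That computation was shortened in \cite{Pol}. For $E = \Q^3$ it was extended to the primes $2$ and $3$ by \c{C}i\c{c}ek--Davidoff--Dijols--Hammonds--Pollack--Roy \cite{CDDHPR}. These proofs, the only ones we know, begin with an ``approximate basic function'' on $G_2$, whose Satake transform is the $L$-factor times a correction. In the version of \cite{Pol}, one computes the Fourier coefficient of this function by evaluating exponential sums modulo arbitrary prime powers. One then handles the correction with an explicit coset decomposition from \cite{GGS}, and compares the two answers according to the content and factorization type of a binary cubic form.

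None of those steps is needed here. In the Iwahori--Hecke algebra, the Hecke polynomial of the standard representation is a product of linear factors, and we study the effect of three of these factors on the spherical vector. A rank one vanishing statement, followed by M\"obius inversion, shows that they produce the numerator of the local Dirichlet series. The numerator is then found by examining the $q+1$ points of the projective line over the residue field. The primes $2$ and $3$ play no special role, and the ramified primes cost one more paragraph. We thus obtain the identity with no Euler factors removed, an improvement asked for in \cite{Pol}.

Two older ideas lie behind the argument. Factoring a Hecke polynomial in a larger algebra in order to sum Fourier coefficients is the method of Andrianov \cite{And}, who worked with Hecke rings of parabolic subgroups; see also Gritsenko \cite{Gri}. The vanishing statement is the one that Casselman--Shalika \cite{CS} used for Whittaker functionals. For treatments of Whittaker and other unique models through Bernstein's presentation, see \cite[section 6]{HKP}, \cite{BBF} and \cite{GK}. Our functionals are not unique, and the sum over orders takes the place of uniqueness.

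The paper is arranged as follows. Section \ref{sec:G2} recalls the Heisenberg parabolic and the Iwahori--Hecke algebra of $G_2$. Section \ref{sec:MF} recalls cubic rings and Fourier coefficients, and states the global and local theorems. Section \ref{sec:comp} contains the proofs.

\section{The group $G_2$ and its Hecke algebra}\label{sec:G2} This section fixes notation and records the general facts about $G_2$ that we use.

\subsection{The Heisenberg parabolic} Let $G$ be the split group of type $G_2$ over $\Z$. Write $\alpha$ for the long simple root, $\beta$ for the short one, $u_\gamma$ for the root subgroups, and $U$ for the group generated by the positive root subgroups. The Heisenberg parabolic is $MN$, where $M$ has roots $\pm\beta$ and $N$ has roots $\alpha + j\beta$ $(0 \leq j \leq 3)$ and $2\alpha+3\beta$. We identify $M$ with $\GL_2$ so that
\[\alpha(\diag(t_1,t_2)) = t_1^2/t_2, \qquad \beta(\diag(t_1,t_2)) = t_2/t_1, \qquad u_\beta(t) = \mm{1}{0}{t}{1}.\]
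Then $M$ acts on the center of $N$ by the determinant.

Write $(a,b,c,d)$ for the binary cubic form $a\xi_1^3 + b\xi_1^2\xi_2 + c\xi_1\xi_2^2 + d\xi_2^3$ in the column vector $\xi$. The space of these forms is identified over $\Z$ with $\Hom(N,\mathbf{G}_a)$ \cite[section 3]{GGS}. The form $w = (a,b,c,d)$ gives the homomorphism $n \mapsto \langle w,n\rangle$ that sends $u_{\alpha+j\beta}(t)$ to $at$, $bt$, $ct$, $dt$ for $j=0,1,2,3$. For $g \in M$ one has
\[\langle w, gng^{-1}\rangle = \langle w\cdot g, n\rangle, \qquad \text{where } (w \cdot g)(\xi) = \det(g)^{-1}w(g\xi).\]
Once an additive character $\psi$ is fixed, we put $\chi_w(n) = \psi(\langle w,n\rangle)$.

\subsection{Bernstein's relation}\label{subsec:Bern} Let $F$ be a non-archimedean local field of characteristic $0$, with ring of integers $\cO$, uniformizer $p$, and residue field of order $q$. Let $I \subseteq G(\cO)$ be the Iwahori subgroup that reduces to the \emph{negative} Borel subgroup. Thus $U \cap I$ is generated by the $u_\gamma(p\cO)$ with $\gamma > 0$. We give $I$ volume $1$. For a simple root $\gamma$, let $s_\gamma \in G(\cO)$ represent the simple reflection, and let $\cT_\gamma$ be the characteristic function of $Is_\gamma I$.

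The group algebra of the cocharacter lattice is $\cB = \C[x^{\pm 1},y^{\pm 1}]$, where $x^iy^j$ stands for $t \mapsto \diag(t^i,t^j)$. This cocharacter is dominant if $i \leq j \leq 2i$, and its pairing with $\rho = 3\alpha+5\beta$ is $i+2j$. The simple coroots are $e_\alpha = x$ and $e_\beta = y/x$, and the simple reflections act by
\[s_\alpha: x \leftrightarrow x^{-1},\;\; y \leftrightarrow xy, \qquad\qquad s_\beta: x \leftrightarrow y.\]
Note that $xy^2$ is $s_\alpha$-invariant. We call the $s_\beta$-invariant elements \emph{symmetric}. The weights of the standard representation of the dual group are $1$, $x^{\pm 1}$, $y^{\pm 1}$, $(xy)^{\pm 1}$.

Let $\pi$ be an irreducible unramified representation of $G(F)$, with spherical vector $v_0$. By Bernstein's theory \cite[sections 1.7, 1.15, 2.1 and 4]{HKP}, $\cB$ embeds in the Hecke algebra of $I$, with the following properties.
\begin{enumerate}
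\item[(B1)] If $x^iy^j$ is dominant, it is $q^{-i-2j}$ times the characteristic function of $I\diag(p^i,p^j)I$.
\item[(B2)] For $h \in \cB$ and $\gamma$ simple, $\cT_\gamma h - s_\gamma(h)\cT_\gamma = (q-1)(h - s_\gamma(h))/(1-e_\gamma^{-1})$.
\item[(B3)] A Weyl-invariant $h$ is central, and acts on $v_0$ by its value at the Satake parameter of $\pi$.
\end{enumerate}
In \cite{HKP} these are stated for the positive Iwahori subgroup. To pass to $I$, apply the anti-automorphism $g \mapsto w_0g^{-1}w_0^{-1}$, where $w_0$ is the long Weyl element. It exchanges the two Iwahori subgroups, fixes the torus pointwise, and so fixes every $G(\cO)$-double coset. It reverses the products in (B2), and replacing $h$ by $s_\gamma(h)$ restores them.

Set $I_\gamma = I \cup Is_\gamma I$. The operator $D_\gamma = 1+\cT_\gamma$ acts on $I$-fixed vectors as the sum over the $q+1$ cosets in $I_\gamma/I$. Since $\cT_\gamma v_0 = qv_0$, relation (B2) gives
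\[D_\gamma\, hv_0 = \left(h + q\,s_\gamma(h) + (q-1)\frac{h-s_\gamma(h)}{1-e_\gamma^{-1}}\right)v_0.\]
In particular, \emph{if $h$ is $s_\gamma$-invariant then $hv_0$ is fixed by $I_\gamma$}. Here $I_\beta = M(\cO)I$, and $I_\alpha$ contains $u_\alpha(\cO)$. We need three more instances of the formula:
\begin{align}
\label{eqn:Dbeta} D_\beta\, yh\,v_0 &= q(x+y)h\,v_0 \qquad \text{for $h$ symmetric},\\
\label{eqn:Dalpha1} (D_\alpha - q)\, xy\,v_0 &= qy\,v_0,\\
\label{eqn:Dalpha2} (D_\alpha - q)(x+y)\,v_0 &= \left(xy + qx^{-1} + (q-1)(1-y)\right)v_0.
\end{align}

\section{Modular forms and cubic rings}\label{sec:MF} In this section we recall how cubic rings index Fourier coefficients, and then state the results.

\subsection{Cubic rings}\label{subsec:rings} The following facts are classical; see \cite[sections 4 and 5]{GGS}. Let $(F,\cO)$ be as above, or $(\Q,\Z)$. Let $E$ be an \'etale cubic $F$-algebra with maximal order $\cO_E$. Choose a basis $e_1,e_2$ of $\cO_E/\cO$ and use it to identify $E/F$ with $F^2$. The formula $\xi \wedge \xi^2 = f(\xi)\, e_1\wedge e_2$ defines a binary cubic form $f$.

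If $g \in \GL_2(F)$ and $f\cdot g = (a,b,c,d)$, then $ge_1, ge_2$ have lifts $\omega,\theta \in E$ with
\begin{equation}\label{eqn:table}\omega\theta = -ad, \qquad \omega^2 = -ac - b\omega + a\theta, \qquad \theta^2 = -bd - d\omega + c\theta.\end{equation}
The map $R \mapsto R/\cO$ is a bijection from the orders in $E$ to the lattices $g\cO^2$ for which $f \cdot g$ is integral. It preserves inclusions and indices.

Now let $F$ be local. In this case \emph{we identify an order with its lattice in $E/F$}. For example, $pR$ denotes the lattice of the order $\cO+pR$. We define $i(R)$ by $[\cO_E:R] = q^{i(R)}$.

An \emph{edge} is a pair of lattices $(R,T)$ with $T$ of index $q$ in $R$. The map
\[g \mapsto (g\cO^2,\; g\diag(1,p)\cO^2)\]
identifies $M(F)/(M(F) \cap I)$ with the set of edges. If $g$ represents $(R,T)$ and $f \cdot g = (a,b,c,d)$, then the form attached to $T$ is
\begin{equation}\label{eqn:formT} f \cdot g\diag(1,p) = (p^{-1}a,\,b,\,pc,\,p^2d).\end{equation}
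Suppose $R$ is an order. By \eqref{eqn:formT}, $T$ is an order if and only if $p \mid a$, that is, if and only if the line $T/pR$ is a zero of the form of $R$ modulo $p$. We write $r(R)$ for the number of such $T$.

The form $f$ is nonzero modulo $p$, since $p^{-1}\cO_E$ is not an order. The degrees and multiplicities of its irreducible factors modulo $p$ are the residue degrees and ramification indices of $E$. Indeed, if the basis can be chosen with $a$ a unit, then \eqref{eqn:table} gives $\cO_E \simeq \cO[t]/(f(t,a))$, and the claim is the Kummer--Dedekind theorem. Otherwise $q=2$ and $f \equiv \xi_1\xi_2(\xi_1+\xi_2)$, and \eqref{eqn:table} shows that $\cO_E$ reduces to $\mathbf{F}_2^3$.

\subsection{Fourier coefficients} Let $k \geq 2$ be even, and let $\pi_k$ be the quaternionic discrete series representation of $G(\R)$ of weight $k$. A modular form of weight $k$ is a $G(\R)$-map $\varphi$ from $\pi_k$ to the automorphic forms on $G(\A)$. It has level one if its image is fixed by $G(\widehat{\Z})$.

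Fix the standard character $\psi$ of $\Q\backslash\A$. If $w$ is a real binary cubic form with three distinct real zeros, then the continuous $(N(\R),\chi_w)$-equivariant functionals on $\pi_k$ form a line \cite{Wal}. As in \cite[section 8]{GGS}, one chooses bases $\ell_w$ of these lines so that
\begin{equation}\label{eqn:ellw} \ell_w(gv) = |\det(g)|^{k+1}\ell_{w\cdot g}(v) \qquad \text{for } g \in M(\R).\end{equation}
For rational $w$, the Fourier coefficient $a_\varphi(w)$ is defined by
\[\int_{N(\Q)\backslash N(\A)}{\chi_w^{-1}(n)\varphi(v)(n)\,dn} = a_\varphi(w)\ell_w(v).\]
If $\varphi$ has level one and $T$ is the cubic ring with form $w$, one writes $a_\varphi(T) = a_\varphi(w)$.

\subsection{The theorems} Both locally and globally, put $L(E,s) = \zeta_E(s)/\zeta_F(s)$.

\begin{theorem}\label{thm:global} Let $k$ be even, let $\pi = \pi_\fin \otimes \pi_k$ be a cuspidal automorphic representation of $G_2(\A)$ with $\pi_\fin$ unramified, and let $\varphi$ be the corresponding level one modular form. Let $E$ be a totally real \'etale cubic $\Q$-algebra, and let $S$ be any set of primes, possibly empty. For $\mathrm{Re}(s)$ large,
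\[\sum_{T, n}{\frac{a_\varphi(\Z+nT)}{[\cO_E:T]^{s-k+1}n^s}} = a_\varphi(\cO_E)\frac{L^S(\pi,\Std,s-2k+1)}{L^S(E,s-2k+2)\,\zeta^S(2s-4k+2)}.\]
The sum is over the orders $T \subseteq \cO_E$ and integers $n \geq 1$ with $[\cO_E:T]$ and $n$ prime to $S$.\end{theorem}

When $S$ consists of $2$, $3$ and the primes ramified in $E$, this is \cite[Theorem 3.5]{Pol}. We deduce it from a local statement.

Let $F$, $\pi$, $v_0$ be as in subsection \ref{subsec:Bern}, let $E$ be any \'etale cubic $F$-algebra, and let $\psi$ have conductor $\cO$. Suppose $\cL$ is a linear functional on $\pi$ with $\cL(nv) = \chi_f(n)\cL(v)$ for $n \in N(F)$. For a lattice $R = g\cO^2$, set $A(R) = \cL(gv_0)$.

\begin{theorem}\label{thm:local} As formal power series in $z = q^{-s}$,
\[\sum_{\text{\rm orders } T}\;\sum_{n \geq 0}{A(p^nT)(qz)^{i(T)}(q^3z)^n} = A(\cO_E)\frac{L(\pi,\Std,s)}{L(E,s+1)\zeta_F(2s)}.\]
\end{theorem}

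\begin{remark} At the places treated in \cite[section 5.4]{Pol}, the Iwasawa decomposition identifies the left-hand side with the local Rankin--Selberg integral at $s+2$. So Theorem \ref{thm:local} also recovers the unramified computation \cite[Theorem 5.4]{Pol}.\end{remark}

\section{The unramified computation}\label{sec:comp} We now prove the two theorems. Until subsection \ref{subsec:DS}, the setting is that of Theorem \ref{thm:local}.

\subsection{Overview} For $h \in \cB$ and an edge $(R,T)$ represented by $g \in M(F)$, define
\[A_h(R,T) = \cL(g\,hv_0).\]
If $h$ is symmetric then $hv_0$ is fixed by $M(\cO)$. The value then depends only on $R$, and we write it as $A_h(R)$. Thus $A_1 = A$. We extend the notation linearly to polynomials and power series in $z$.

Consider the symmetric polynomial
\[H = (1-x^{-1}z)(1-y^{-1}z)(1-x^{-1}y^{-1}z).\]
By (B3) and the list of weights of the standard representation,
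\begin{equation}\label{eqn:Q}(1-xyz)(1-xz)(1-yz)H\,v_0 = Q(z)v_0, \qquad \text{where } L(\pi,\Std,s)^{-1} = (1-z)Q(z).\end{equation}
Since $(1-z)(1+z) = \zeta_F(2s)^{-1}$, Theorem \ref{thm:local} follows from the next two propositions.

\begin{proposition}\label{prop:sum} For every order $R$,
\[Q(z)\sum_{\text{\rm orders } T \subseteq R}\;\sum_{n \geq 0}{A(p^nT)(qz)^{i(T)-i(R)}(q^3z)^n} = A_H(R).\]
\end{proposition}

\begin{proposition}\label{prop:num} One has $A_H(\cO_E) = (1+z)L(E,s+1)^{-1}A(\cO_E)$.\end{proposition}

\subsection{The action on edges} The only property of $\cL$ that we use is
\begin{equation}\label{eqn:equiv}\cL(gnv) = \chi_{f\cdot g}(n)\cL(gv) \qquad \text{for } g \in M(F),\; n \in N(F).\end{equation}
In particular, $\cL(gv) = 0$ whenever $v$ is fixed by a subgroup of $N(F)$ on which $\chi_{f \cdot g}$ is nontrivial.

\begin{lemma}\label{lem:edge} Let $(R,T)$ be an edge with $R$ an order, and let $h \in \cB$.
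\begin{enumerate}
\item $A_{xyh}(p^{-1}R,p^{-1}T) = q^3A_h(R,T)$.
\item $A_{yh}(R,T) = q\sum_{T'}{A_h(T,T')}$, where the sum is over the $q$ edges $(T,T')$ with $T' \neq pR$.
\item If $T$ is not an order and $h$ is $s_\alpha$-invariant, then $A_{yh}(R,T) = 0$.
\end{enumerate}
\end{lemma}
\begin{proof} Let $g$ represent $(R,T)$, write $f \cdot g = (a,b,c,d)$, and put $g' = p^{-1}g$. Then $f \cdot g' = p^{-1}(a,b,c,d)$, so $\chi_{f\cdot g'}$ is trivial on $N \cap I$.

Suppose $x^iy^j$ is dominant and $m = \diag(p^i,p^j)$. By the Iwahori factorization, $ImI = (U\cap I)mI$, and this is a union of $q^{2(i+2j)}$ cosets of $I$. Since $U \cap I = (N \cap I)u_\beta(p\cO)$, (B1) and \eqref{eqn:equiv} give
\[\cL(g'\,x^iy^jh\,v_0) = q^{i+2j}\int_{\cO}{\cL(g'u_\beta(pt)m\,hv_0)\,dt},\]
where $\cO$ has volume $1$. For $(i,j) = (1,1)$, the element $u_\beta(pt)$ commutes with $m$ and fixes $hv_0$. This proves (1).

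For $(i,j) = (1,2)$, we have $g'u_\beta(pt)m = g\diag(1,p)u_\beta(t)$. As $t$ runs over $\cO/p$, these elements represent the edges $(T,T')$ with $T' \neq pR$. So the right-hand side is $q^4\sum_{T'}A_h(T,T')$. The left-hand side is $q^3A_{yh}(R,T)$ by (1), and (2) follows.

In (3), the element $xy^2h$ is $s_\alpha$-invariant, so $xy^2h\,v_0$ is fixed by $u_\alpha(\cO)$. Because $T$ is not an order, $a$ is a unit, and $\chi_{f\cdot g'}(u_\alpha(t)) = \psi(at/p)$ is nontrivial on $\cO$. Hence $q^3A_{yh}(R,T) = \cL(g'\,xy^2h\,v_0) = 0$. \end{proof}

Suppose $h$ is symmetric and $R$ is an order. Part (1) for the edge $(pR,pT)$, part (2), and \eqref{eqn:Dbeta} give, in turn,
\begin{equation}\label{eqn:sym} A_{xyh}(R) = q^3A_h(pR), \qquad A_{yh}(R,T) = q^2A_h(T), \qquad qA_{(x+y)h}(R) = \sum_{T}{A_{yh}(R,T)}.\end{equation}
The last sum is over all $q+1$ edges $(R,T)$.

\subsection{The sum over orders} For orders $T \subseteq R$, set
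\[\mu(T,R) = \begin{cases} 1 & \text{if } T = R,\\ -1 & \text{if } [R:T] = q,\\ r(R)-1 & \text{if } T = pR,\\ 0 & \text{otherwise.}\end{cases}\]
This is the M\"obius function of the set of orders under inclusion. To see this, let $T_0 \subsetneq R$ be an order. Only orders containing $T_0+pR$ contribute to $\sum_{T_0 \subseteq T \subseteq R}{\mu(T,R)}$. Now $T_0+pR$ is an order, being the sum of a subring and an ideal, and it is not $R$, by Nakayama's lemma. If it has index $q$ in $R$, the sum is $1-1$. If it equals $pR$, the sum is $1 - r(R) + (r(R)-1)$. Both are $0$, as required.

\begin{proof}[Proof of Proposition \ref{prop:sum}] Put $H' = (1-xz)(1-yz)H$. By \eqref{eqn:sym},
\[A_{H'}(R) = A_H(R) - qz\sum_{T}{A_H(T)} + q^3z^2A_H(pR),\]
where $T$ runs over all sublattices of index $q$ in $R$. Of these, $q+1-r(R)$ are not orders. The key observation is that
\[(1-xz)H = (1-xz)(1-x^{-1}z)\cdot(1-y^{-1}z)(1-x^{-1}y^{-1}z)\]
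is $s_\alpha$-invariant. So if $T$ is not an order, Lemma \ref{lem:edge}(3) and \eqref{eqn:sym} give
\[0 = A_{yH}(R,T) - zA_{xyH}(R) = q^2\left(A_H(T) - qzA_H(pR)\right).\]
After we substitute for these terms, the coefficient of $A_H(pR)$ becomes
\[q^3z^2 - (q+1-r(R))q^2z^2 = (r(R)-1)(qz)^2.\]
Therefore, for every order $R$,
\[(qz)^{i(R)}A_{H'}(R) = \sum_{\text{orders } T \subseteq R}{\mu(T,R)(qz)^{i(T)}A_H(T)}.\]
There are finitely many orders of each index, so M\"obius inversion applies in $\C[[z]]$. It gives
\[(qz)^{i(R)}A_H(R) = \sum_{\text{orders } T \subseteq R}{(qz)^{i(T)}A_{H'}(T)}.\]
Finally, \eqref{eqn:Q} says that $H'v_0 = Q(z)\sum_{n \geq 0}(xyz)^nv_0$. Hence $A_{H'}(T) = Q(z)\sum_{n \geq 0}(q^3z)^nA(p^nT)$ by \eqref{eqn:sym}, and the proposition follows.\end{proof}

\subsection{The numerator} In this subsection $R = \cO_E$ and $\kappa = A(\cO_E)$. For an edge $(R,T)$ represented by $g$, put $g' = p^{-1}g$ and
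\[\lambda_T(h) = A_{h/(xy)}(R,T) = q^{-3}\cL(g'\,hv_0).\]
The second equality is Lemma \ref{lem:edge}(1). For symmetric $h$ the value is independent of $T$, and we write it as $\lambda(h)$. We have
\[\lambda(xy) = \kappa, \qquad \lambda(1) = 0,\]
the latter because $v_0$ is fixed by $N(\cO)$ and $f \cdot g'$ is not integral.

\begin{lemma}\label{lem:lines} Let $e$ be the multiplicity of the line $T/pR$ as a zero of $f$ modulo $p$.
\begin{enumerate}
\item If $e = 0$, then $\lambda_T(y) = -\kappa$ and $\lambda_T(x^{-1}) = -\lambda_T(x)$.
\item If $e = 1$, then $\lambda_T(y) = 0$ and $\lambda_T(x^{-1}) = -\kappa/q$.
\item If $e \geq 2$, then $\lambda_T(y) = 0$ and $\lambda_T(x^{-1}) = 0$.
\end{enumerate}
\end{lemma}
The third case occurs only when $E$ is ramified.
\begin{proof} Write $f \cdot g = (a,b,c,d)$.

(1) Here $T$ is not an order. If $h$ is $s_\alpha$-invariant, then Lemma \ref{lem:edge}(3) applied to $h/(xy^2)$ gives $\lambda_T(h) = 0$. Take $h = y+xy$ and $h = x+x^{-1}$.

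(2) Here $p \mid a$ and $b$ is a unit. Let $v$ be a vector fixed by $I_\beta$. Then
\[D_\alpha v = s_\alpha v + \sum_{t \in \cO/p}{u_\alpha(t)v}.\]
The character $\chi_{f\cdot g'}$ is trivial on $u_\alpha(\cO)$. It is nontrivial on $u_{\alpha+\beta}(\cO) = s_\alpha u_\beta(\cO)s_\alpha^{-1}$, a group that fixes $s_\alpha v$. Hence $\cL(g'(D_\alpha - q)v) = 0$. Taking $v = xy\,v_0$ and using \eqref{eqn:Dalpha1}, we get $\lambda_T(y) = 0$. Taking $v = (x+y)v_0$ and using \eqref{eqn:Dalpha2}, we then get $\kappa + q\lambda_T(x^{-1}) = 0$.

(3) Here $p$ divides $a$ and $b$. So $T$ is an order, and by \eqref{eqn:formT} its form is congruent to $(a/p)\xi_1^3$ modulo $p$. This is nonzero, since $p^{-1}T \supsetneq \cO_E$ is not an order. Thus $pR$ is the only order of index $q$ in $T$. By parts (2) and (3) of Lemma \ref{lem:edge}, for $s_\alpha$-invariant $h$ we have
\[A_{y^2h}(R,T) = q\sum_{T' \neq pR}{A_{yh}(T,T')} = 0.\]
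Replacing $h$ by $h/(xy^2)$ gives $\lambda_T(yh) = 0$. Take $h = 1$ and $h = y^{-1}+x^{-1}y^{-1}$.\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:num}] Let $r = r(\cO_E)$ be the number of zeros of $f$ in $\mathbf{P}^1(\cO/p)$, and let $r_1$ be the number of these that are simple. Set
\[\nu = (r-1)/q, \qquad \delta = \nu^2 - r_1/q^2.\]
There are $q(1-\nu)$ lines with $e = 0$. The last formula in \eqref{eqn:sym} gives
\[q\lambda(x+y) = \sum_{T}{\lambda_T(y)}, \qquad q\lambda(x^{-1}+y^{-1}) = \sum_{T}{\lambda_T(x^{-1})}.\]
By Lemma \ref{lem:lines}, the first equation yields $\lambda(x+y) = (\nu-1)\kappa$. It follows that $\lambda_T(x) = \nu\kappa$ when $e=0$. The second equation then yields
\[\lambda(x^{-1}+y^{-1}) = -(1-\nu)\nu\kappa - r_1\kappa/q^2 = (\delta-\nu)\kappa.\]
The sum of the six monomials $x^{\pm 1}$, $y^{\pm 1}$, $(xy)^{\pm 1}$ acts on $v_0$ by a scalar. Since $\lambda(1) = 0$, this sum is killed by $\lambda$, and so $\lambda(x^{-1}y^{-1}) = -\delta\kappa$. Therefore
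\begin{align*} A_H(\cO_E) = \lambda(xyH) &= \lambda\left(xy - (1+x+y)z + (1+x^{-1}+y^{-1})z^2 - x^{-1}y^{-1}z^3\right)\\ &= \kappa\left(1 + (1-\nu)z + (\delta-\nu)z^2 + \delta z^3\right)\\ &= \kappa(1+z)(1-\nu z+\delta z^2).\end{align*}
With $u = z/q = q^{-s-1}$, the last factor is $1-(r-1)u+((r-1)^2-r_1)u^2$. Its values are as follows:
\[\begin{array}{c|ccccc} \text{splitting type of } E & (111) & (12) & (3) & (1^21) & (1^3)\\ \hline (r,r_1) & (3,3) & (1,1) & (0,0) & (2,1) & (1,0)\\ 1-\nu z+\delta z^2 & (1-u)^2 & 1-u^2 & 1+u+u^2 & 1-u & 1\end{array}\]
In each case this is $L(E,s+1)^{-1}$.\end{proof}

This completes the proof of Theorem \ref{thm:local}.

\subsection{The Dirichlet series}\label{subsec:DS} It remains to assemble the local identities.

\begin{proof}[Proof of Theorem \ref{thm:global}] Let $f$ be the form of $\cO_E$. Write $\varphi(v) = v_0 \otimes v$, where $v_0 \in \pi_\fin$ is spherical. Fix $v_\infty \in \pi_k$ with $\ell_f(v_\infty) = 1$, and define a functional on $\pi_\fin$ by
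\[\cL(v) = \int_{N(\Q)\backslash N(\A)}{\chi_f^{-1}(n)(v\otimes v_\infty)(n)\,dn}.\]
For an order $T$ with $T/\Z = g\Z^2$, where $g \in \GL_2(\Q)$, put $A(T) = \cL(g_\fin v_0)$. We write $g_\fin = gg_\infty^{-1}$, substitute $gng^{-1}$ for $n$, and use left invariance under $g$. Together with \eqref{eqn:ellw}, this gives
\[A(T) = a_\varphi(f\cdot g)\,\ell_{f\cdot g}(g_\infty^{-1}v_\infty) = [\cO_E:T]^{-k-1}a_\varphi(T).\]
Set $s' = s-2k+1$. Since $[\cO_E:\Z+nT] = n^2[\cO_E:T]$, the series in the theorem equals
\begin{equation}\label{eqn:globalsum}\sum_{T,n}{A(\Z+nT)\,[\cO_E:T]^{1-s'}n^{3-s'}}.\end{equation}
It converges absolutely for $\mathrm{Re}(s)$ large. Indeed, $A$ is bounded because cusp forms are bounded, and $\Z^2$ has at most $m^2$ sublattices of index $m$.

Let $\Sigma$ be a finite set of primes outside $S$. The pairs $(T,n)$ for which $n[\cO_E:T]$ has all its prime factors in $\Sigma$ correspond bijectively to the families $(T\otimes\Z_p,\mathrm{ord}_p(n))_{p \in \Sigma}$ of local orders and nonnegative integers. If we fix a vector in each $\pi_{p'}$ with $p' \neq p$, almost all of them the given spherical ones, then $\cL$ restricts to an $(N(\Q_p),\chi_f)$-equivariant functional on $\pi_p$. Theorem \ref{thm:local} holds for every such functional, so we may apply it at the primes of $\Sigma$ one after another. The part of \eqref{eqn:globalsum} supported on $\Sigma$ is therefore
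\[a_\varphi(\cO_E)\prod_{p \in \Sigma}{\frac{L(\pi_p,\Std,s')}{L(E\otimes\Q_p,s'+1)\,\zeta_{\Q_p}(2s')}}.\]
Letting $\Sigma$ exhaust the primes outside $S$ proves the theorem.\end{proof}

\end{document}
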